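\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ka}{\kappa}

\begin{document}

\centerline{\LARGE\bf Taylor Solutions of the Sixth Painlev\'e Equation}
\vskip 0.3cm
\centerline{\LARGE\bf by Descent on the Parameters}
\vskip 0.3cm
\centerline{Claude. Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Guzzetti's classification of the Painlev\'e VI
solutions which have a Taylor expansion at a critical point. Okamoto's
transformation is applied first, to make the parameters small. Only a resonance
of order one then survives, and a single triangular recursion produces all the
classes. Convergence and completeness are proved for all values of the
parameters.
\end{abstract}

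\section{Introduction}

We study the equation
\begin{multline*}
y''=\frac12\Bigl[\frac1y+\frac1{y-1}+\frac1{y-x}\Bigr](y')^2
-\Bigl[\frac1x+\frac1{x-1}+\frac1{y-x}\Bigr]y'\\
+\frac{y(y-1)(y-x)}{x^2(x-1)^2}
\Bigl[\alpha+\beta\frac{x}{y^2}+\gamma\frac{x-1}{(y-1)^2}
+\delta\frac{x(x-1)}{(y-x)^2}\Bigr],\qquad\text{(PVI)}
\end{multline*}
with $2\alpha=(\theta_\infty-1)^2$, $-2\beta=\theta_0^2$,
$2\gamma=\theta_1^2$, $1-2\delta=\theta_x^2$. Its critical points
$0,1,\infty$ are permuted by symmetries, so we work at $x=0$. A solution
holomorphic there will be called a {\it Taylor solution}. To describe these
solutions one must: i) construct the series and prove that they converge;
ii) show that, up to symmetries, none is missing. The description is the main
result, Theorem 1, of Guzzetti's paper \cite{Guz}, and our purpose is to give a
simple proof of it.

The difficulty lies in ii). The recursion for the coefficients may degenerate
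at step $n$ when $\theta_\infty-1\pm\theta_1=\pm n$, and $n$ can be arbitrarily
large. The existence of the series then depends on a compatibility condition
which grows with $n$. We avoid computing it. A symmetry takes a solution
meromorphic at $x=0$ to another such solution, so we may reduce the parameters
{\it before} looking at any expansion. After the reduction only $n=1$ is left.

\vskip 0.2cm
In \cite{Guz} the leading terms are found by matching solutions of non-Fuchsian
reductions of the isomonodromic linear system, separately for each family.
Convergence is left to a Briot--Bouquet argument, and completeness is asserted
in an appendix and illustrated by examples. Kaneko \cite{Kan} constructed the
four convergent series which exist for generic parameters. Expansions for all
parameters were listed by Bruno and Goryuchkina \cite{BG}, using power geometry;
see also the tables in \cite{Tab}. The closest work on ii) is Iwasaki's
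\cite{Iwa}. It solves the larger problem of classifying all finitely branched
germs up to symmetries. It relies on the Riemann--Hilbert correspondence,
dynamics on cubic surfaces and their resolutions, a case-by-case study of the
parameter strata, and power geometry.

\vskip 0.2cm
From the theory of (PVI) we need only its Hamiltonian form and its symmetries
\cite{Oka}. We obtain:

{\bf R1)} The three families of \cite{Guz}, from one recursion
(section \ref{local}).

{\bf R2)} The completeness of the list (section \ref{descent}).

{\bf R3)} The conditions on the $\theta$'s by which \cite{Guz} labels the
classes (section \ref{labels}).

\noindent
Two of the tools are classical. The majorant argument is that of Briot and
Bouquet, which Kaneko also uses. The descent is the usual motion of a point
towards the fundamental alcove of an affine Weyl group \cite{Hum}, stopped
early. The simplification comes from doing the descent first, and from
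coordinates in which all the local cases are treated together. The other two
theorems of \cite{Guz}, on branched solutions and on monodromy matrices, are not
discussed here.

\vskip 0.8cm
\centerline{\large\bf PART I: Reduction Procedure and Results}

\section{Reduction Procedure}

\subsection{Hamiltonian Form and Symmetries}

Put
$$
\ka=(\ka_0,\ka_x,\ka_1,\ka_\infty):=(\theta_0,\theta_x,-\theta_1,\theta_\infty-1),
$$
$$
\omega:=\ka_1+\ka_\infty,\qquad 2\rho:=1-\ka_0-\ka_x-\omega .
$$
Equation (PVI) depends only on the squares $\ka_\nu^2$. As usual,
$y\equiv0,x,1,\infty$ count as solutions when, respectively,
$\ka_0,\ka_x,\ka_1,\ka_\infty$ vanishes. They are the {\it singular} solutions.

We recall two standard facts \cite{Oka,IIS}. First, let
\begin{multline*}
x(x-1)H:=y(y-1)(y-x)p^2+\rho(\rho+\ka_\infty)(y-x)\\
-\bigl[\ka_0(y-1)(y-x)+\ka_1y(y-x)+(\ka_x-1)y(y-1)\bigr]p .
\end{multline*}
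If $y\not\equiv0,1,x$, the equation $y'=\partial_pH$ defines $p$ as a rational
function of $x,y,y'$, and $y$ solves (PVI) if and only if $p'=-\partial_yH$.
Second, the following maps, which fix $x$, take solutions to solutions:
$$
\begin{array}{lll}
S:& y\mapsto y,& \ka\mapsto(\pm\ka_0,\pm\ka_x,\pm\ka_1,\pm\ka_\infty);\\[2pt]
T_1:& y\mapsto x/y,& \ka\mapsto(\ka_\infty,\ka_1,\ka_x,\ka_0);\\[2pt]
T_2:& y\mapsto (y-x)/(y-1),\quad& \ka\mapsto(\ka_x,\ka_0,\ka_\infty,\ka_1);\\[2pt]
W:& y\mapsto y+\rho/p,& \ka\mapsto\ka+(\rho,\rho,\rho,\rho).
\end{array}
$$
Solutions joined by a chain of these maps are called {\it equivalent}. All four
belong to the group used in \cite{Guz}. Up to signs, $W$ is the generator $w_2$
of its Appendix 3, and $T_2$ is the product $x^3x^1x^2x^1$.

We apply $W$ only to non-singular solutions, with $\rho\neq0$. The result may be
singular. In particular, $p\equiv0$ forces $\rho+\ka_\infty=0$ and gives
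$y\equiv\infty$; the map $T_2W$ is then regular along the solution, with value
$1$. The maps $T_1,T_2$ permute the singular solutions transitively, so all of
them are equivalent to $y=1$.

\subsection{A System Adapted to $x=0$}

Let $z:=yp+\rho$. Collecting powers of $y$ we find, up to a function of $x$
alone,
$$
x(x-1)H=yz(z+\ka_\infty)-z(z+\omega)
+x(z-\rho)\Bigl[\frac{z-\rho-\ka_0}{y}-(z-\rho-\ka_0-\ka_1)\Bigr].
$$
Hamilton's equations become $y'=y\,\partial_zH$, $z'=-y\,\partial_yH$, that is,
\begin{align}
xy'&=\frac{1-y}{1-x}\Bigl[y(2z+\ka_\infty)-x(2z-2\rho-\ka_0)\Bigr]+\ka_1y,
\label{A}\\
xz'&=\frac{1}{1-x}\Bigl[yz(z+\ka_\infty)-\frac xy(z-\rho)(z-\rho-\ka_0)\Bigr].
\label{B}
\end{align}
The right-hand sides are holomorphic near $x=0$ wherever $y\ne0$, including
$y=1$. Changing the sign of $\ka_\infty$ exchanges $\rho$ and
$\rho+\ka_\infty$. It therefore leaves $H$ and $p$ unchanged, and replaces $z$
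by $z+\ka_\infty$.

\section{Results}

\begin{teo}[{\cite[Theorem 1]{Guz}}]\label{main}
Every Taylor solution of (PVI), and more generally every solution meromorphic at
$x=0$, is equivalent to a solution in the following list.

\vskip 0.2cm\noindent
1) The singular solution $y=1$.

\vskip 0.2cm\noindent
2) For $\theta_\infty\ne1$ and $\theta_1-\theta_\infty\notin\Z$:
\begin{equation}\label{f1}
y=\frac{\theta_1-\theta_\infty+1}{1-\theta_\infty}
+\frac{\theta_1[(\theta_1-\theta_\infty)(\theta_1-\theta_\infty+2)+\theta_x^2-\theta_0^2]}
{2(\theta_\infty-1)(\theta_\infty-\theta_1)(\theta_\infty-\theta_1-2)}\,x
+\sum_{n\ge2}b_nx^n .
\end{equation}
3) For $\theta_1=\theta_\infty\ne1$, $\theta_0=\pm\theta_x$ and $a\in\C$:
\begin{equation}\label{f2}
y=\frac1{1-\theta_\infty}+ax+\sum_{n\ge2}b_nx^n .
\end{equation}
4) For $\theta_\infty=1$, $\theta_1=0$ and $a\in\C\setminus\{0\}$:
\begin{equation}\label{f3}
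y=a+\frac{1-a}2(1+\theta_0^2-\theta_x^2)\,x+\sum_{n\ge2}b_nx^n .
\end{equation}
For all the values indicated, these series solutions exist and converge near
$x=0$. The $b_n$ are rational functions of
$(\theta_0,\theta_x,\theta_1,\theta_\infty)$ in 2), of
$(a,\theta_0,\theta_\infty)$ in 3), and of $(a,\theta_0,\theta_x)$ in 4).
\end{teo}

The next statement tells for which parameters the classes occur. It is not
needed for the theorem.

\begin{prop}\label{which}
Let $y$ be a non-singular Taylor solution with $y(0)\ne0$. The sign of
$\theta_1$ can be chosen so that
$(\theta_\infty-1)y(0)=\theta_\infty-\theta_1-1$. With this choice:

a) If $\theta_1-\theta_\infty\notin\Z$, then $y$ is the solution (\ref{f1}).

b) If $\theta_1-\theta_\infty\in\Z$, then one of $\theta_0+\theta_x$,
$\theta_0-\theta_x$, $\theta_\infty$ is an integer, and $y$ is equivalent to a
solution in 1), 3) or 4).
\end{prop}

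\noindent{\bf Comments:}

\vskip 0.2cm\noindent
{\bf 1)} The classes are families of solutions, and the theorem says that they
are exhaustive. They are not pairwise disjoint. Section \ref{labels} gives an
invariant which separates 2) from 3) and 4), but it also shows that most
solutions (\ref{f3}) are equivalent to solutions (\ref{f2}). Class 1) contains
the Riccati solutions which $W$ sends to singular ones.

\vskip 0.2cm\noindent
{\bf 2)} The restriction $a\ne0$ in 4) is not written in \cite{Guz}, but it is
needed. For $a=0$ the series would begin with $bx$, where
$2b=1+\theta_0^2-\theta_x^2$. If $b\neq0$, Lemma \ref{start} below, applied to
$x/y$, requires $\theta_0^2(1-b)^2=\theta_x^2b^2$, and this fails in general.
In 3) the value $\theta_\infty=0$ is included.

\vskip 0.8cm
\centerline{\large\bf PART II: Derivation of the Results}

\section{Local Analysis. Solutions (\ref{f1}), (\ref{f2}), (\ref{f3})}
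\label{local}

\subsection{The Leading Term}

\begin{lemma}\label{start}
Let $y$ be a non-singular Taylor solution with $b_0:=y(0)\ne0$. Then $z$ is
holomorphic at $x=0$. Moreover:

a) The signs of $\ka_1,\ka_\infty$ can be chosen so that
$$
z(0)=0,\qquad \ka_\infty b_0=\omega,\qquad \re\omega\le0 .
$$
If $b_0=1$, then $\ka_1=0$ and this $\omega$ is a negative integer.

b) If $b_0\neq1$, then for any choice of signs $\ka_\infty b_0=\omega$ implies
$z(0)=0$.
\end{lemma}

\begin{proof}
The function $z$ is meromorphic at $0$. If it had a pole of order $k\geq1$, the
two sides of (\ref{B}) would have poles of orders $k$ and $2k$. So it is
holomorphic, and at $x=0$ the system gives
$$
(1-b_0)\bigl(2z(0)+\ka_\infty\bigr)+\ka_1=0,\qquad
z(0)\bigl(z(0)+\ka_\infty\bigr)=0 .
$$
The first equation proves b). By the second, we get $z(0)=0$ after changing the
sign of $\ka_\infty$ if necessary. The first then reads $\ka_\infty b_0=\omega$.

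If $b_0\neq1$, we may change the signs of $\ka_1$ and $\ka_\infty$ together.
This reverses $\omega$, and keeps $\ka_\infty b_0=\omega$ and hence $z(0)=0$. So
we can arrange $\re\omega\le0$. If $b_0=1$, then $\ka_1=0$, and (\ref{A}) gives
$xy'/(y-1)\to-\ka_\infty=-\omega$ as $x\to0$. Thus $-\omega$ is the order of the
zero of $y-1$.
\end{proof}

\subsection{The Recursion}

Let $b_0\ne0$ and $\ka_\infty b_0=\omega$. Substitute
$y=\sum_{n\ge0}b_nx^n$ and $z=\sum_{n\ge1}z_nx^n$ into (\ref{A}), (\ref{B}).
The equations hold at order zero. At order $n\geq1$ they are
\begin{equation}\label{rec}
(n+\omega)\,b_n-2b_0(1-b_0)\,z_n=f_n,\qquad (n-\omega)\,z_n=g_n ,
\end{equation}
where $f_n,g_n$ are polynomials in $\ka$, $1/b_0$ and the coefficients of order
less than $n$. In particular,
$$
f_1=(1-b_0)(1-\ka_x),\qquad g_1=-\rho(\rho+\ka_0)/b_0 .
$$
Eliminating $z_1$, and using $4\rho(\rho+\ka_0)=(1-\omega-\ka_x)^2-\ka_0^2$, we
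get
\begin{equation}\label{b1}
2(1-\omega^2)\,b_1=(1-b_0)(1-\omega^2+\ka_0^2-\ka_x^2).
\end{equation}
For $\omega\ne1$, the step $n=1$ is equivalent to (\ref{b1}) together with
$z_1=g_1/(1-\omega)$. Recall that $\omega=\theta_\infty-\theta_1-1$. We consider
three cases.

\vskip 0.2cm\noindent
{\bf (I) $\ka_\infty\ne0$, $\omega\notin\Z$.} Here $b_0=\omega/\ka_\infty$, and
(\ref{rec}) has a unique solution for every $n$. Since
$1-b_0=\theta_1/(\theta_\infty-1)$, formula (\ref{b1}) gives (\ref{f1}).

\vskip 0.2cm\noindent
{\bf (II) $\ka_\infty\ne0$, $\omega=-1$, $\ka_0^2=\ka_x^2$.} Here
$b_0=-1/\ka_\infty$ and (\ref{b1}) reads $0=0$. So $b_1=a$ is free, and
(\ref{rec}) has a unique solution for every $n\ge2$. This is (\ref{f2}).

\vskip 0.2cm\noindent
{\bf (III) $\ka_\infty=\ka_1=0$.} Here $\omega=0$ and $b_0=a\neq0$ is free.
Again (\ref{rec}) has a unique solution for every $n$, and (\ref{b1}) gives
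(\ref{f3}).

\vskip 0.2cm
Every step uses only rational operations, so the coefficients are rational as
stated. The series converge by Lemma \ref{BB} of the Appendix, applied to
$u=(y-b_0,z)$. As $b_0\ne0$, the sum $y$ is a non-singular solution of (PVI) or
the singular solution $y=1$. This proves the existence part of Theorem
\ref{main}.

By uniqueness in (\ref{rec}), {\it a Taylor solution with $z(0)=0$ and
$\ka_\infty b_0=\omega$, whose parameters are as in (I), (II) or (III), is the
corresponding series.}

\section{Descent. Completeness of the List}\label{descent}

\begin{lemma}\label{desc}
A solution meromorphic at $x=0$ is equivalent either to $y=1$, or to a
non-singular Taylor solution with $y(0)\ne0$ and
$$
s:=\sum_\nu|\re\ka_\nu|<2 .
$$
\end{lemma}

\begin{proof}
We stop as soon as a singular solution appears. Let $N:=\sum_\nu(\re\ka_\nu)^2$,
and suppose that $s\ge2$. Choose the signs so that all $\re\ka_\nu\ge0$. Then
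$\re\rho=(1-s)/2\neq0$, and $W$ changes $N$ into
$$
N+2s\re\rho+4(\re\rho)^2=N+1-s\le N-1 .
$$
The new solution is rational in $x,y,y'$, hence meromorphic at $0$. Since
$N\ge0$, finitely many such steps lead to $s<2$.

The maps $T_1,T_2$ preserve $s$. If $y(0)=0$, we apply $T_1$ and obtain a
solution which has a pole or a non-zero value at $0$. If there is a pole, we
apply $T_2$ and obtain $y(0)=1$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Take a non-singular $y$ as in Lemma \ref{desc}, with the signs of Lemma
\ref{start}\,a). Then $\ka_\infty b_0=\omega$ and $-2<\re\omega\le0$.

If $\ka_\infty=0$, then $\ka_1=\omega=0$ and we are in case (III). Let
$\ka_\infty\ne0$, so that $\omega\ne0$. If $\omega\notin\Z$, we are in case (I).
Otherwise $\omega=-1$, and if $\ka_0^2=\ka_x^2$ we are in case (II).

There remains $\omega=-1$ with $\ka_0^2\ne\ka_x^2$. Now (\ref{b1}) forces
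$b_0=1$, so $\ka_1=0$ and $\ka_\infty=-1$. Put $\tau:=-(\ka_0+\ka_x)/2$. Then
$\tau\ne0$, and $\tau\ne-1$ because $s<2$. From $z(0)=0$ we get
$p(0)=-\rho=-(1+\tau)$. Change the sign of $\ka_\infty$, which keeps $p$ and
turns $\rho$ into $\tau$, and apply $W$. The result $\tilde y=y+\tau/p$ is a
Taylor solution with
$$
\tilde y(0)=\frac1{1+\tau}\ne0,1,\qquad
\tilde\ka=\Bigl(\frac{\ka_0-\ka_x}2,\ \frac{\ka_x-\ka_0}2,\ \tau,\ 1+\tau\Bigr).
$$
After a change of sign of $\tilde\ka_\infty$ we have
$\tilde\ka_\infty\tilde y(0)=\tilde\omega=-1$ and
$\tilde\ka_0^2=\tilde\ka_x^2$. By Lemma \ref{start}\,b), $\tilde z(0)=0$. So
$\tilde y$ is in case (II).
\end{proof}

\section{Parameters of the Classes. Proof of Proposition \ref{which}}
\label{labels}

The relation $\ka_\infty b_0=\omega$ of Lemma \ref{start} survives a
simultaneous change of sign of $\ka_1,\ka_\infty$. So it can be obtained with
$\ka_\infty=\theta_\infty-1$, which is the first assertion. If
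$\omega\notin\Z$, Lemma \ref{start} gives $b_0\ne1$ and $z(0)=0$. We are then in
case (I), and a) follows.

For b) we use one formula. Suppose that $z(0)=0$, $\ka_\infty b_0=\omega$ and
$\rho(\rho+\ka_0)\ne0$. From $(1-\omega)z_1=g_1\ne0$ we see that $\omega\ne1$
and $z_1\neq0$. Hence $T_1W$ takes $y$ to the Taylor solution
$\tilde y=x(z-\rho)/(yz)$, with
\begin{equation}\label{shift}
\tilde\ka=(\ka_\infty+\rho,\,\ka_1+\rho,\,\ka_x+\rho,\,\ka_0+\rho),\qquad
\tilde\ka_\infty\,\tilde y(0)=\tilde\omega=1-\omega\neq0 .
\end{equation}

We claim that if $\ka_\infty b_0=\omega\in\Z$, then one of
$\rho,\ \rho+\ka_0,\ \ka_\infty$ is an integer. Take a counterexample with
$|\omega|$ minimal. Since $\ka_\infty\notin\Z$, we have $\omega\ne0$ and
$b_0\ne1$. Changing the signs of $\ka_1,\ka_\infty$ adds $\omega$ to $\rho$, so
we may assume $\omega\ge1$. By Lemma \ref{start}\,b), $z(0)=0$, and
(\ref{shift}) applies. It gives $|\tilde\omega|=\omega-1$ and
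$$
(\tilde\rho,\ \tilde\rho+\tilde\ka_0,\ \tilde\ka_\infty)
=(-\rho,\ \ka_\infty,\ \rho+\ka_0).
$$
As $\tilde\ka_\infty\notin\Z$, we have $\tilde y(0)\neq0,1$. Thus $\tilde y$ is
non-singular and is a smaller counterexample, which proves the claim. By the
definition of $\rho$, one of $\theta_0+\theta_x$, $\theta_0-\theta_x$,
$\theta_\infty$ is an integer.

Next, take the signs of Lemma \ref{start}\,a) and linearize (\ref{A}),
(\ref{B}) along the solution. The linear system has a simple pole at $x=0$, and
by (\ref{rec}) its residue has eigenvalues $\pm\omega$. So its monodromy has
trace $2\cos2\pi\omega$. A symmetry between non-singular solutions acts on the
linearized systems by an invertible matrix meromorphic at $0$, and therefore
preserves this trace. The trace equals $2$ exactly when $\omega\in\Z$. In that
case the chain of section \ref{descent} cannot end in (I), and b) is proved.
\qed

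\vskip 0.2cm\noindent
{\it Remark:} Apply (\ref{shift}) to a solution (\ref{f3}) with $a\ne1$ and
$(\theta_0\pm\theta_x)^2\ne1$ for both signs. We get
$\tilde\ka_0=\tilde\ka_x$, $\tilde\omega=1$ and $\tilde\ka_1\ne0$, so
$\tilde y(0)\ne1$. After changing the signs of $\tilde\ka_1,\tilde\ka_\infty$,
Lemma \ref{start}\,b) puts $\tilde y$ in case (II). This is the overlap of 3)
and 4) mentioned in Comment 1.

\section{Appendix: Convergence}

We include the classical argument of Briot and Bouquet.

\begin{lemma}\label{BB}
Let $F(x,u)$, with $u$ and $F$ in $\C^2$, be holomorphic near $(0,0)$, and let
$F(0,0)=0$. Every formal solution $u=\sum_{n\ge1}u_nx^n$ of $xu'=F(x,u)$
converges.
\end{lemma}

\begin{proof}
Write $F=Ju+\sum G_{jk}x^ju^k$, where $J$ is a constant matrix, $k$ is a
multi-index, and the sum runs over the terms with $j\ge1$ or $|k|\ge2$. Then
$(n-J)u_n$ is the coefficient of $x^n$ in this sum, and that coefficient
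involves only $u_1,\dots,u_{n-1}$. In the maximum norm, choose $m$ and $C$ with
$\|(n-J)^{-1}\|\le C$ for all $n>m$. By the implicit function theorem, the
scalar equation
$$
U=\sum_{n=1}^m\|u_n\|x^n+C\sum\|G_{jk}\|\,x^jU^{|k|}
$$
has a holomorphic solution $U=\sum_{n\ge1}U_nx^n$. Comparing coefficients gives
$\|u_n\|\le U_n$ by induction on $n$.
\end{proof}

\end{document}
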